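\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\GG}{\mathcal{G}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ex}{\operatorname{ex}}

\title{Sharp stability of the Brooks bound for independent sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-vertex graph whose maximum degree and clique number are at most $\Delta\ge 3$ has independence
number at least $n/\Delta$. Dvo\v{r}\'ak and Lidick\'y proved that if the independence number is less than
$n/\Delta+k$, then all but fewer than $34\Delta^2k$ vertices can be covered by disjoint copies of $K_\Delta$
and of a few sporadic graphs. We determine the optimal coefficient of $k$ for every $\Delta$. It is
$42$, $44$, $70$, $66$, $91$, $120$ for $\Delta=3,\ldots,8$, and $\Delta(\Delta-1)$ for $\Delta\ge 9$.
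This proves the independent set versions of conjectures of King, Lu and Peng, of Edwards and King, and of
Borodin and Kostochka. We also reduce the kernel for deciding whether there is an independent set of size
at least $n/\Delta+k$ from $O(\Delta^3k)$ to $O(\Delta^2k)$ vertices.
\end{abstract}

\section{Introduction}

For an integer $\Delta\ge 3$, let $\GG_\Delta$ be the class of graphs $G$ whose maximum degree $\Delta(G)$ and
clique number $\omega(G)$ are both at most $\Delta$. Brooks' Theorem~\cite{brooks} implies that the independence
number of an $n$-vertex graph $G\in\GG_\Delta$ satisfies $\alpha(G)\ge n/\Delta$. We call
$\ex(G)=\alpha(G)-n/\Delta$ the \emph{excess} of $G$. The excess is zero when $G$ can be partitioned into
cliques of size $\Delta$, and we are interested in how fast it grows as $G$ departs from such a structure.

Most of the earlier work concerns graphs with no clique of size $\Delta$. For $\Delta=3$, Staton~\cite{staton}
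proved the sharp bound $\alpha(G)\ge 5n/14$. Albertson, Bollob\'as and Tucker~\cite{abt} found that there are just
two connected $K_\Delta$-free graphs of excess zero, the square $C_8^2$ for $\Delta=4$ and the strong product
$C_5\boxtimes K_2$ for $\Delta=5$. For all the other connected $K_\Delta$-free graphs with $\Delta\ge 4$, King, Lu and
Peng~\cite{klp} bounded the fractional chromatic number, and hence the ratio $n/\alpha(G)$, by
$\Delta-\frac{2}{67}$. This was improved by Edwards and King~\cite{ek} for $\Delta\ge 6$, and to $\Delta-\frac18$
by Hu and Peng~\cite{hupeng}. Locke and Lou~\cite{lockelou} proved that $\alpha(G)\ge (7n-4)/26$ for connected
$4$-regular $K_4$-free graphs.

The right bound on the fractional chromatic number is conjectured to be the number $\rho_\Delta$ in the
following table. The last row lists $c_\Delta=(1/\rho_\Delta-1/\Delta)^{-1}$.
\[
\renewcommand{\arraystretch}{1.3}
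\begin{array}{c|ccccccc}
\Delta & 3 & 4 & 5 & 6 & 7 & 8 & \ge 9\\ \hline
\rho_\Delta & 14/5 & 11/3 & 14/3 & 11/2 & 13/2 & 15/2 & \Delta-1\\
c_\Delta & 42 & 44 & 70 & 66 & 91 & 120 & \Delta(\Delta-1)
\end{array}
\]
The conjecture is due to King, Lu and Peng~\cite{klp} for $\Delta\in\{4,5\}$, and to Edwards and King~\cite{ek}
for $\Delta\in\{6,7,8\}$. For $\Delta\ge 9$, Borodin and Kostochka~\cite{bk} conjectured the same bound for the
ordinary chromatic number, and a recent preprint of Chen~\cite{chen} confirms this for $\Delta\ge 750$. For the
independence number, Hou and Wang~\cite{hw} recently proved that every graph satisfies
\begin{equation}\label{eq-hw}
n\le \max\bigl(\omega(G),\tfrac56(\Delta(G)+1)\bigr)\,\alpha(G).
\end{equation}
For $K_\Delta$-free graphs, this gives $n/\alpha(G)\le\rho_\Delta$ when $\Delta=8$ or $\Delta\ge 11$. For
$\Delta=6,7,9,10$ it gives the larger values $\frac{35}{6}$, $\frac{20}{3}$, $\frac{25}{3}$, $\frac{55}{6}$, and
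for $\Delta\le 5$ it does not improve on Brooks' Theorem.

Dvo\v{r}\'ak and Lidick\'y~\cite{dl} allowed cliques of size $\Delta$ and described all graphs of small excess.
Their description needs a few definitions. A \emph{capped clique} consists of a $K_4$ and two non-adjacent
\emph{terminals}, one adjacent to two vertices of the $K_4$ and the other to the remaining two. A \emph{diamond} is
$K_4$ minus an edge. To \emph{expand} a vertex of degree two is to replace it by a diamond whose two non-adjacent
vertices inherit one edge each. The \emph{$\Delta$-tight} graphs are $K_\Delta$ and the following.
\begin{itemize}
\item For $\Delta=5$, the graph $C_5\boxtimes K_2$.
\item For $\Delta=4$, the graph $C_8^2$; the \emph{extended clique}, obtained from a capped clique by adding two
adjacent vertices (the \emph{attachments}) joined to both terminals; and the \emph{extended double-clique}, obtained
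from two capped cliques by joining both terminals of one to both terminals of the other.
\item For $\Delta=3$, five \emph{necklaces} and the \emph{triangle-dominated $6$-cycle}. Three necklaces arise from a
triangle by expanding one, two or three of its vertices. The fourth consists of triangles $a_1a_2a_3$ and $b_1b_2b_3$,
the edge $a_1b_1$, and paths $a_2pb_2$, $a_3rb_3$ and $pqr$. The fifth arises from the fourth by expanding $q$.
The triangle-dominated $6$-cycle consists of a $6$-cycle and two triangles, each joined by a matching of size three
to a different color class of the cycle.
\end{itemize}
Every $\Delta$-tight graph has excess zero. A graph is \emph{$\Delta$-tightly partitioned} if its vertex set is a
(possibly empty) disjoint union of sets inducing $\Delta$-tight graphs. The main theorem of~\cite{dl} says that a graph
$G\in\GG_\Delta$ with $\ex(G)<k$ can be made $\Delta$-tightly partitioned by deleting fewer than $34\Delta^2k$
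vertices. We replace $34\Delta^2$ by the optimal coefficient for every $\Delta$.

\begin{theorem}\label{thm-main}
Let $\Delta\ge 3$ be an integer. Every $n$-vertex graph $G\in\GG_\Delta$ has a set $X\subseteq V(G)$ such that
$G-X$ is $\Delta$-tightly partitioned and
\begin{equation}\label{eq-main}
\alpha(G)\ge \frac{n-|X|}{\Delta}+\frac{|X|}{\rho_\Delta},\qquad\text{that is,}\qquad |X|\le c_\Delta\ex(G).
\end{equation}
In particular, if $\alpha(G)<n/\Delta+k$, then $|X|<c_\Delta k$. For no $\Delta$ can $c_\Delta$ be replaced by a
smaller number, even for graphs of arbitrarily large excess.
\end{theorem}

If $G$ has no $\Delta$-tight induced subgraph, then $X$ must be all of $V(G)$. Thus the bounds on the independence
number predicted by the three coloring conjectures hold. The coloring conjectures themselves are not settled here.

\begin{corollary}\label{cor-ratio}
Let $\Delta\ge 4$, and let $G$ be a connected $n$-vertex graph with $\Delta(G)\le\Delta$ and $\omega(G)<\Delta$.
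Then $\alpha(G)\ge n/\rho_\Delta$, except when $(\Delta,G)$ is $(4,C_8^2)$ or $(5,C_5\boxtimes K_2)$.
\end{corollary}

The substance of both statements lies in the cases $\Delta\in\{4,5,6,7,9,10\}$. For $\Delta=3$,
Theorem~\ref{thm-main} only requires a more careful count with two lemmas of~\cite{dl}. For $\Delta=8$ and
$\Delta\ge 11$, Corollary~\ref{cor-ratio} is due to Hou and Wang, and their argument also yields
Theorem~\ref{thm-main} with little change. We treat all $\Delta\ge 6$ at once by proving the following refinement of
their result. It shows that the term $\frac56(\Delta(G)+1)$ in~\eqref{eq-hw} can be rounded down to a multiple of
$\frac12$ when $\Delta(G)\ge 3$.

\begin{theorem}\label{thm-cover}
Let $\Delta\ge 3$ be an integer and let $\sigma_\Delta=\frac12\lfloor 5(\Delta+1)/3\rfloor$. Every graph $G$ with
$\Delta(G)\le\Delta$ contains pairwise disjoint cliques $K_1,\ldots,K_t$, where $0\le t\le\alpha(G)$, that cover all
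but at most $\sigma_\Delta(\alpha(G)-t)$ vertices.
\end{theorem}

Dvo\v{r}\'ak and Lidick\'y applied their theorem to the problem of deciding whether $\ex(G)\ge k$, and obtained a
kernel with at most $114\Delta^3k$ vertices. Theorem~\ref{thm-main} and an edge count save a factor of order $\Delta$.

\begin{corollary}\label{cor-kernel}
Given $\Delta\ge 6$ and an $n$-vertex graph $G\in\GG_\Delta$, one can find in time $O(\Delta^2n)$ an induced subgraph
$G_0$ of $G$ with $\ex(G_0)=\ex(G)$ and $|V(G_0)|\le 7\Delta^2\ex(G)$. Hence, deciding whether
$\alpha(G)\ge n/\Delta+k$ has a kernel with at most $7\Delta^2k$ vertices.
\end{corollary}

We prove Theorem~\ref{thm-cover} in Section~\ref{sec-cover}. Degrees four and five need a different argument, which is
given in Section~\ref{sec-small}. Theorem~\ref{thm-main} and Corollary~\ref{cor-kernel} are derived in
Section~\ref{sec-proofs}.

\section{Few vertices not covered by large cliques}\label{sec-cover}

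We write $N(v)$ and $N[v]$ for the open and the closed neighborhood of a vertex, and put
$N[J]=\bigcup_{v\in J}N[v]$. An \emph{independent transversal} of disjoint vertex sets is an independent set consisting
of one vertex from each of them. We start with a form of Haxell's alternating tree argument~\cite{haxell}; see also
King~\cite{king}. We include the proof, since we need the set $Y$ below to be a transversal.

\begin{lemma}\label{lemma-tree}
Let the vertex set of a graph $F$ be partitioned into non-empty independent sets $V_0,\ldots,V_m$. Suppose that
$V_1,\ldots,V_m$ have an independent transversal, but $V_0,\ldots,V_m$ do not. Then there exist a non-empty set
$S\subseteq\{1,\ldots,m\}$, an independent transversal $Y$ of $(V_i:i\in S)$, and a subset $P$ of
$W=V_0\cup\bigcup_{i\in S}V_i$ with $|P|\le |S|$, such that every vertex of $W$ has a neighbor in $P\cup Y$.
\end{lemma}
\begin{proof}
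Consider an independent transversal $T$ of $V_1,\ldots,V_m$ and a sequence of vertices $p_1,\ldots,p_\ell$, where
$\ell\ge 0$. Put $Y_j=N(p_j)\cap T$. We require for each $j$ that $Y_j\neq\emptyset$, that $p_j$ lies in $V_0$ or in a
part meeting $Y_1\cup\dots\cup Y_{j-1}$, and that $p_j$ has no neighbor in
$\{p_1,\ldots,p_{j-1}\}\cup Y_1\cup\dots\cup Y_{j-1}$. The sets $Y_j$ are then disjoint, so $\ell\le m$. Choose $T$ and
the sequence so that $(|Y_1|,\ldots,|Y_\ell|,\infty)$ is lexicographically smallest. Let $P=\{p_1,\ldots,p_\ell\}$, let
$Y=Y_1\cup\dots\cup Y_\ell$, and let $S$ index the parts meeting $Y$. Then $|P|\le|S|$.

Suppose that $p\in W$ has no neighbor in $P\cup Y$. Then $p$ has no neighbor in $T$, as otherwise we could append it to
the sequence. Hence $p\notin V_0$, and $p$ lies in the part of some vertex $y\in Y_j$. Replace $y$ by $p$ in $T$. This
leaves $Y_1,\ldots,Y_{j-1}$ unchanged and removes $y$ from $Y_j$. If $Y_j$ is still non-empty, then the sequence
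$p_1,\ldots,p_j$ contradicts our choice. Otherwise, $p_j$ has no neighbor in the new transversal or among
$p_1,\ldots,p_{j-1}$, and we repeat the replacement step with $p_j$ in the role of $p$ and with the sequence
$p_1,\ldots,p_{j-1}$. The index $j$ decreases each time, so we reach a contradiction. Thus every vertex of $W$ has a
neighbor in $P\cup Y$. Since $V_0\ne\emptyset$, this also shows that $S\neq\emptyset$.
\end{proof}

For the rest of this section, fix $\Delta\ge 3$ and let $b=\lfloor\Delta/3\rfloor$, so that
$\sigma_\Delta=\Delta+1-(b+1)/2$. A clique is \emph{large} if it has at least $\Delta+1-b$ vertices. In a graph of
maximum degree at most $\Delta$, a large clique has at least $2b+1$ vertices, each with at most $b$ neighbors outside
the clique. The \emph{overlap} of an independent set $J$ is
\[
\eta(J)=\sum_{v\in J}|N[v]|-|N[J]|.
\]
It is at least the number of vertices that lie in the closed neighborhoods of two or more vertices of $J$. We say that
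$G$ is \emph{spread} if $\Delta(G)\le\Delta$ and $\eta(J)<(b+1)|J|/2$ for every non-empty independent set $J$.

The plan of the proof is that of Hou and Wang~\cite{hw}: pass to a graph in which overlaps are small, and then trade the
vertices of a maximum independent set for large cliques one at a time. Their transversal lemmas need the cliques to be
more than four times as large as the allowed overlap per vertex, which is $(b+1)/2$ here. The new ingredient is
Lemma~\ref{lemma-pair}, which works with cliques of size $2b+1$.

\begin{lemma}\label{lemma-disjoint}
In a spread graph, a vertex outside a maximal clique has at most $b$ neighbors in it, and distinct large maximal
cliques are disjoint.
\end{lemma}
\begin{proof}
Two non-adjacent vertices have overlap less than $b+1$, and thus at most $b$ common neighbors. A vertex outside a maximal
clique has a non-neighbor in it, and the first claim follows. If two large cliques share a vertex, then their union has
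at most $\Delta+1$ vertices, and so they share at least $\Delta+1-2b\ge b+1$ vertices. For distinct maximal cliques, this
contradicts the first claim.
\end{proof}

\begin{lemma}\label{lemma-pair}
Let $K_1,\ldots,K_t$ be distinct large maximal cliques of a spread graph $G$, and let $L_i\subseteq K_i$ be large cliques.
Let $u_0$ and $u_1$ be equal or non-adjacent vertices outside $K_1\cup\dots\cup K_t$. Then $L_1,\ldots,L_t$ have an
independent transversal containing no neighbor of $u_0$ or $u_1$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lemma-disjoint}, the sets $V_i=L_i\setminus(N(u_0)\cup N(u_1))$ are disjoint and non-empty. Suppose that
they have no independent transversal. Take a minimal subfamily without one, and renumber it as $V_0,\ldots,V_m$. Let $F$
be the graph on $V_0\cup\dots\cup V_m$ formed by the edges of $G$ between different parts. Let $S$, $Y$ and $P$ be given by
Lemma~\ref{lemma-tree}, and let $s=|S|$.

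The set $J=Y\cup\{u_0,u_1\}$ is independent in $G$. Since $\Delta(F)\le b$ and $|P|\le s$, at least $s(2b+1)-sb=s(b+1)$
vertices of $\bigcup_{i\in S}L_i$ are not joined to $P$ by an edge of $F$. Let $x\in L_i$ be such a vertex. If
$x\notin V_i$, then $x$ is adjacent to $u_0$ or $u_1$, and if $x\in V_i$, then $x$ is adjacent to a vertex of
$Y\setminus L_i$. Moreover, $x$ lies in the closed neighborhood of the vertex of $Y\cap L_i$. Therefore
\[
s(b+1)\le\eta(J)<(s+2)(b+1)/2,
\]
and $s=1$.

Say that $S=\{1\}$ and $Y=\{y_1\}$. The vertex $y_1$ has a neighbor in $P$ in the graph $F$, so $P=\{y_0\}$ with
$y_0\in V_0$. It follows that $y_{1-i}$ is adjacent to all of $V_i$ for $i\in\{0,1\}$. By Lemma~\ref{lemma-disjoint}, each
of $u_i$ and $y_{1-i}$ has at most $b$ neighbors in $L_i$, so some $a_i\in L_i$ is adjacent to neither. The set
$J_i=\{u_i,a_i,y_{1-i}\}$ is independent. Every vertex of $V_i$ lies in $N[a_i]\cap N[y_{1-i}]$. Every neighbor of $u_i$ in
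$L_0\cup L_1$ lies in $N[a_i]$ or $N[y_{1-i}]$, and does not lie in $V_i$. Hence
\[
\eta(J_i)\ge |V_i|+|N(u_i)\cap(L_0\cup L_1)|.
\]
Adding the two inequalities gives $\eta(J_0)+\eta(J_1)\ge |L_0|+|L_1|\ge 4b+2\ge 3(b+1)$. This is a contradiction, since
both overlaps are less than $3(b+1)/2$.
\end{proof}

The count that ends the next proof goes back to Fajtlowicz~\cite{fajtlowicz}.

\begin{proof}[Proof of Theorem~\ref{thm-cover}]
We use induction on $|V(G)|$. Suppose that a non-empty independent set $J$ satisfies $|N[J]|\le\sigma_\Delta|J|$. Since
$\alpha(G)\ge\alpha(G-N[J])+|J|$, the cliques obtained for $G-N[J]$ also work for $G$. Hence, we can assume that there is no
such set. Then $\eta(J)<(\Delta+1-\sigma_\Delta)|J|$ for every non-empty independent set $J$, so $G$ is spread.

Choose distinct large maximal cliques $K_1,\ldots,K_t$, large cliques $L_i\subseteq K_i$, and an independent set $I$ of size
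$\alpha(G)-t$ such that $N[I]$ is disjoint from every $L_i$, with $t$ as large as possible. Such a choice exists for $t=0$.
The cliques $K_i$ are disjoint by Lemma~\ref{lemma-disjoint}. Let $R$ be the set of vertices that they do not cover, and note
that $I\subseteq R$.

We have $R\subseteq N[I]$. Indeed, for $u\in R\setminus N[I]$, Lemma~\ref{lemma-pair} with $u_0=u_1=u$ would extend
$I\cup\{u\}$ to an independent set of size $\alpha(G)+1$. For $w\in I$, let $Q_w=\{x\in R:N[x]\cap I=\{w\}\}$. If $Q_w$
contained distinct non-adjacent vertices $u_0$ and $u_1$, then Lemma~\ref{lemma-pair} would extend
$(I\setminus\{w\})\cup\{u_0,u_1\}$ to an independent set of size $\alpha(G)+1$. Thus $Q_w$ is a clique. If it were large,
we could increase $t$ by removing $w$ from $I$, setting $L_{t+1}=Q_w$, and letting $K_{t+1}$ be a maximal clique containing
$Q_w$. Consequently, $|Q_w|\le\Delta-b$.

Each vertex of $R$ either belongs to some $Q_w\subseteq N[w]$ or has at least two neighbors in $I$. Therefore
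\[
2|R|\le\sum_{w\in I}\bigl(|N[w]|+|Q_w|\bigr)\le(2\Delta+1-b)|I|=2\sigma_\Delta(\alpha(G)-t).\qedhere
\]
\end{proof}

\section{Graphs of maximum degree four and five}\label{sec-small}

We first obtain the ratio $3/11$ for graphs whose triangles are edge-disjoint.

\begin{lemma}\label{lemma-discharge}
Let $G$ be an $n$-vertex graph with $\Delta(G)\le 4$ in which every edge lies in at most one triangle. Then
$\alpha(G)\ge 3n/11$.
\end{lemma}
\begin{proof}
Note that a vertex outside a triangle has at most one neighbor in it. Let $I$ be a maximum independent set, and for $w\in I$
let $Q_w=\{x\in V(G):N[x]\cap I=\{w\}\}$. This is a clique, since otherwise $w$ could be replaced by two of its vertices.
Thus $|Q_w|\le 3$, and we call $w$ \emph{heavy} if $|Q_w|=3$. A vertex is \emph{special} if it has exactly two neighbors in
$I$ and at least one of them is heavy.

Let $p$ be a special vertex with neighbors $v,w\in I$, where $v$ is heavy. We claim that $Q_w\cup\{p\}$ is a clique. Suppose
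that $w'\in Q_w$ is not adjacent to $p$. Some vertex $v'$ of the triangle $Q_v$ is adjacent to neither $p$ nor $w'$. Then
$(I\setminus\{v,w\})\cup\{v',w',p\}$ is an independent set larger than $I$, which proves the claim. It follows that $w$ is not
heavy. It also follows that a vertex $w\in I$ with $|Q_w|=2$ has at most one special neighbor, since each of them forms a
triangle with the edge $Q_w$.

Give each vertex charge $1$. A special vertex sends $1/3$ to its heavy neighbor and $2/3$ to its other neighbor in $I$. Every
other vertex outside $I$ divides its charge equally among its neighbors in $I$. All the charge ends in $I$. A vertex $w\in I$
has at most $5-|Q_w|$ neighbors outside $Q_w$, so its final charge is at most
\[
3+2\cdot\tfrac13,\qquad 2+\tfrac23+2\cdot\tfrac12,\qquad\text{or}\qquad 1+4\cdot\tfrac23
\]
when $|Q_w|$ is $3$, $2$, or $1$, respectively. Each of these equals $11/3$, and thus $n\le\frac{11}{3}|I|$.
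\end{proof}

Let $\Delta\in\{4,5\}$. For $G\in\GG_\Delta$, let $\tau(G)$ be the largest integer $t$ such that $G$ has a $\Delta$-tightly
partitioned induced subgraph with $\Delta t$ vertices. Our aim is to show that every $G\in\GG_\Delta$ satisfies
\begin{equation}\label{eq-small}
3|V(G)|\le(3\Delta-1)\alpha(G)+\tau(G).
\end{equation}
A \emph{$\Delta$-obstruction} is a graph in $\GG_\Delta$ that violates~\eqref{eq-small} and has as few vertices as possible.
Clearly, it is connected. The next two lemmas adapt the reductions of Dvo\v{r}\'ak and Lidick\'y~\cite[Lemmas 4, 5 and 7]{dl}
to the sharp inequality.

\begin{lemma}\label{lemma-expand}
Let $G$ be a $\Delta$-obstruction.
\begin{itemize}
\item[(a)] An independent set $J$ in $G$ satisfies $|N[J]|\ge\Delta|J|$ if $|J|\le 3$, and $|N[J]|\ge4\Delta-1$ if $|J|=4$.
In particular, two non-adjacent vertices have at most two common neighbors.
\item[(b)] Let $uv$ be an edge of a $\Delta$-tight graph $H$ such that $H-uv$ is an induced subgraph of $G$. Then $\Delta=4$,
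and $H$ is either $K_4$ or the extended clique with attachments $u$ and $v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $J\ne\emptyset$ be independent. The graph $G'=G-N[J]$ satisfies~\eqref{eq-small}, and we have $\alpha(G)\ge\alpha(G')+|J|$
and $\tau(G)\ge\tau(G')$. Hence $3|N[J]|>(3\Delta-1)|J|$, which gives (a).

Suppose that (b) fails. Then $H$ is not a clique, since for $H=K_5$ the vertices $u$ and $v$ would have three common neighbors.
All vertices of $H$ have degree $\Delta$ in $H$, except for the attachments of the extended clique, which have degree $3$.

Assume first that $H$ is not the extended double-clique, so that $|V(H)|=2\Delta$. Then some vertex $w$ of $H$ is adjacent to
neither $u$ nor $v$. Indeed, in $C_8^2$ with vertex set $\mathbb{Z}_8$, the vertex $5$ serves for both of the edges $01$ and $02$.
The other two graphs arise from a $5$-cycle by substituting cliques for vertices, so $u$ and $v$ lie in the union of two
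consecutive cliques, and we take $w$ from the opposite one. The set $J=\{u,v,w\}$ is independent in $G$. It contains at most one
attachment, because the attachments are joined by an edge other than $uv$. Hence $|N[J]|\le 2\Delta+3<3\Delta$, contrary to (a).

Now let $H$ be the extended double-clique. We extend $\{u,v\}$ to an independent set $J$ of size four in $H-uv$. If $uv$ lies in
the $K_4$ of one capped clique, add a terminal of the other capped clique and a non-neighbor of that terminal in the other $K_4$.
If $uv$ joins a terminal to a $K_4$, add the second terminal of the same capped clique and a vertex of the other $K_4$. If $uv$
joins two terminals, add from each $K_4$ a vertex adjacent to neither $u$ nor $v$. In all cases $|N[J]|\le 12+2<15$, contrary to (a).
\end{proof}

\begin{lemma}\label{lemma-notight}
A $\Delta$-obstruction $G$ has no $\Delta$-tight induced subgraph.
\end{lemma}
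\begin{proof}
By minimality, there is no $t\ge 1$ and $G'\in\GG_\Delta$ such that
\begin{equation}\label{eq-reduce}
|V(G)|=|V(G')|+\Delta t,\quad \alpha(G)\ge\alpha(G')+t,\quad\text{and}\quad \tau(G)\ge\tau(G')+t.
\end{equation}
A $\Delta$-tight graph $H\neq K_\Delta$ has an independent set of $|V(H)|/\Delta$ vertices of degree $\Delta$; in the extended
clique we take the terminals, and the other graphs are regular. If $H$ were an induced subgraph of $G$, then this set would have
no neighbors outside $H$, and $G'=G-V(H)$ would satisfy~\eqref{eq-reduce}.

It remains to exclude a clique $K$ of size $\Delta$. Let $S=N[K]\setminus K$. Each vertex of $K$ has at most one neighbor in $S$.
If some vertex of $K$ has none, or if two vertices of $S$ are adjacent, then every independent set of $G-K$ extends by a vertex of
$K$, and $G-K$ satisfies~\eqref{eq-reduce}. Hence $S$ is independent and each vertex of $K$ has exactly one neighbor in $S$. Since
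$\omega(G)\le\Delta$, we have $|S|\ge 2$.

Take any distinct $u,v\in S$ and let $G'=G-K+uv$. This graph has maximum degree at most $\Delta$, and it contains no $K_{\Delta+1}$
because $u$ and $v$ have at most two common neighbors. An independent set of $G'$ misses $u$ or $v$, so $\alpha(G)\ge\alpha(G')+1$.
If no $\Delta$-tight induced subgraph of $G'$ contained the edge $uv$, then we would also have $\tau(G)\ge\tau(G')+1$,
giving~\eqref{eq-reduce}. So there is such a subgraph $H$. By Lemma~\ref{lemma-expand}(b), $\Delta=4$ and $H$ is $K_4$ or the
extended clique with attachments $u$ and $v$. In both cases, $u$ and $v$ have two common neighbors outside $K$.

This holds for every pair in $S$. Thus a set $J$ of three vertices of $S$ would have $|N[J]|\le 5+3+3=11$, contrary to
Lemma~\ref{lemma-expand}(a). Therefore $S=\{u,v\}$. Each of $u$ and $v$ has at most two, and hence exactly two, neighbors in $K$.
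So $K\cup S$ induces a capped clique, and $K\cup V(H)$ induces an extended clique or an extended double-clique in $G$. We have
already excluded both.
\end{proof}

The reduction in the next proof may create tight subgraphs. This is harmless, because it gains enough to pay for an increase of
$\tau$ by two.

\begin{lemma}\label{lemma-four}
There is no $4$-obstruction.
\end{lemma}
\begin{proof}
Let $G$ be a $4$-obstruction with $n$ vertices, so that $3n\ge 11\alpha(G)+1$. By Lemma~\ref{lemma-notight}, $G$ is $K_4$-free.
By Lemma~\ref{lemma-discharge}, the ends of some edge $xy$ have two common neighbors $a_1$ and $a_2$. The common neighbors of $x$
and $y$ are pairwise non-adjacent, and a set $J$ of three of them would have $|N[J]|\le 11$. So there are only two, by
Lemma~\ref{lemma-expand}(a). Let $x'$ and $y'$ be the neighbors of $x$ and $y$, respectively, outside $\{x,y,a_1,a_2\}$, if they
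exist. If both exist, then they are distinct.

Form $G'$ from $G-\{x,y\}$ by identifying $a_1$ and $a_2$ to a vertex $z$ and suppressing parallel edges. If $x'$ and $y'$ both
exist and are non-adjacent, also add the edge $e=x'y'$. Then $G'$ has $n-3$ vertices and maximum degree at most $4$. Moreover,
$\alpha(G)\ge\alpha(G')+1$. Indeed, in an independent set of $G'$ that contains $z$ we can replace $z$ by $a_1$ and $a_2$, and to
one that does not contain $z$ we can add $x$ or $y$. We use two properties of $G'$.
\begin{itemize}
\item[(i)] Every $4$-tight induced subgraph of $G'$, and in particular every $K_4$, contains the vertex $z$ or the edge $e$. This
follows from Lemma~\ref{lemma-notight}.
\item[(ii)] No vertex $v\notin N_{G'}[z]$ has two common neighbors with $z$ in $G'$. Otherwise $|N_{G'}[\{z,v\}]|\le 8$, and the
independent set $J=\{a_1,a_2,v\}$ of $G$ has $|N_G[J]|\le 8-1+4=11$, contrary to Lemma~\ref{lemma-expand}(a).
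\end{itemize}

Suppose that $G'$ contains a $K_5$. By (i), it contains both $z$ and $e$; let its vertices be $z,x',y',p,q$. In $G$, two of
$x',y',p,q$ are adjacent to $a_1$ and the other two to $a_2$. The vertices $x'$ and $y'$ are non-adjacent in $G$ and have the common
neighbors $p$ and $q$, so they have no other. By symmetry, we can assume that $a_1$ is adjacent to $x'$ and $p$, and $a_2$ to $y'$
and $q$. But then $G$ contains $C_8^2$ with the cyclic order $a_1,x,y,a_2,y',q,p,x'$. This subgraph is $4$-regular and thus induced,
contrary to Lemma~\ref{lemma-notight}.

Hence $G'\in\GG_4$, and by minimality $3(n-3)\le 11(\alpha(G)-1)+\tau(G')$. It follows that $\tau(G')\ge 3$. Fix disjoint $4$-tight
induced subgraphs of $G'$ with at least $12$ vertices in total. If one of them avoids $z$, then it contains $e$ by (i). By
Lemma~\ref{lemma-expand}(b) it is then a $K_4$, since an extended clique with attachments $x'$ and $y'$ would contain a $K_4$ of $G$.
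So the subgraphs avoiding $z$ cover at most four vertices. Consequently, $z$ lies in one of the subgraphs, say $H$, and either $H$
is the extended double-clique, or $H$ has eight vertices and does not contain $e$.

Any two non-adjacent vertices of $C_8^2$ have two common neighbors, so $H\neq C_8^2$ by (ii). In the remaining cases, $H$ contains
an induced capped clique whose $K_4$ does not contain $e$. By (i), $z$ lies in this $K_4$. One of the two terminals is not adjacent
to $z$ and has two common neighbors with it, contrary to (ii).
\end{proof}

As in~\cite{klp}, we pass from degree five to degree four by deleting an independent set that meets all maximum cliques. Such a set
is provided by a theorem of Christofides, Edwards and King.

\begin{lemma}[\cite{cek}]\label{lemma-hit}
A connected graph $G$ with $\omega(G)\ge\frac23(\Delta(G)+1)$ has an independent set meeting every maximum clique, unless $G$ is the
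strong product of an odd cycle of length at least five and a clique.
\end{lemma}

\begin{lemma}\label{lemma-five}
There is no $5$-obstruction.
\end{lemma}
\begin{proof}
Let $G$ be a $5$-obstruction with $n$ vertices, so that $3n>14\alpha(G)$. By Lemma~\ref{lemma-notight}, $\omega(G)\le 4$ and
$G\ne C_5\boxtimes K_2$. For $\ell\ge 7$, the graph $C_\ell\boxtimes K_2$ has an independent set $J$ of size three with $|N[J]|=14$,
so it differs from $G$ by Lemma~\ref{lemma-expand}(a). Hence $G$ has a maximal independent set $I$ meeting every $K_4$; this is
trivial if $\omega(G)\le 3$, and follows from Lemma~\ref{lemma-hit} otherwise.

The graph $G-I$ is $K_4$-free and has maximum degree at most $4$. If it has no induced $C_8^2$, then it has no $4$-tight induced
subgraph, and Lemma~\ref{lemma-four} gives $3(n-|I|)\le 11\alpha(G-I)$. Then $3n\le 14\alpha(G)$, a contradiction.

So let $C$ be an induced $C_8^2$ in $G-I$, with vertices $v_0,\ldots,v_7$ in cyclic order. Each $v_i$ has exactly one neighbor $z_i$
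outside $C$, and $z_i\in I$. The vertices $z_i$ are not all equal, so after rotating the labels we can assume that $z_3\ne z_4$.
Non-adjacent vertices of $C$ already have two common neighbors in $C$, and thus $z_0\notin\{z_3,z_4\}$ by Lemma~\ref{lemma-expand}(a).

Let $G'$ be obtained from $G$ by deleting $V(C)\cup\{z_0\}$ and adding the edge $z_3z_4$. Then $\Delta(G')\le 5$. By
Lemmas~\ref{lemma-expand}(b) and~\ref{lemma-notight}, $G'$ has no $5$-tight induced subgraph, so $G'\in\GG_5$ and $\tau(G')=0$. Every
independent set of $G'$ extends in $G$ by $v_0$ and one of $v_3$ and $v_4$. By minimality,
$3(n-9)\le 14\alpha(G')\le 14(\alpha(G)-2)$. Thus $3n<14\alpha(G)$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec-proofs}

For $\Delta=3$, we use two results of Dvo\v{r}\'ak and Lidick\'y. A vertex of a graph $G\in\GG_3$ is \emph{free} if it lies in no
$3$-tight induced subgraph, and an induced diamond is \emph{free} if it lies in no induced necklace. Let $m(G)$ be the total number
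of free vertices and free diamonds.

\begin{lemma}[{\cite[Lemmas 9 and 11]{dl}}]\label{lemma-three}
Let $G\in\GG_3$.
\begin{itemize}
\item[(a)] We have $\alpha(G)\ge |V(G)|/3+m(G)/42$.
\item[(b)] There are disjoint sets $C,D\subseteq V(G)$ such that $G-(C\cup D)$ is $3$-tightly partitioned and $D$ can be partitioned
into free vertices and free diamonds of $G-C$. Moreover, $C$ has a partition into sets $C_1,\ldots,C_r$ of size at most $10$ such that
for each $i$, the graph $G-(C_1\cup\dots\cup C_{i-1})$ has an independent set of size at least $(|C_i|+1)/3$ whose closed neighborhood
is contained in $C_i$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Suppose first that $\Delta\ge 6$. Then $\rho_\Delta=\max(\sigma_\Delta,\Delta-1)$. Take the cliques $K_1,\ldots,K_t$ from
Theorem~\ref{thm-cover}. Let $\nu$ of them have size $\Delta$, and let $X$ be the set of vertices outside these $\nu$ cliques. Then
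\[
|X|\le(\Delta-1)(t-\nu)+\sigma_\Delta(\alpha(G)-t)\le\rho_\Delta(\alpha(G)-\nu).
\]
Since $\nu=(n-|X|)/\Delta$, this is~\eqref{eq-main}.

If $\Delta\in\{4,5\}$, then $\rho_\Delta=\Delta-\frac13$, and~\eqref{eq-small} holds by Lemmas~\ref{lemma-four} and~\ref{lemma-five}.
Let $X$ be the set of vertices outside a $\Delta$-tightly partitioned induced subgraph with $\Delta\tau(G)$ vertices. Then
$|X|=n-\Delta\tau(G)\le\rho_\Delta(\alpha(G)-\tau(G))$, which is again~\eqref{eq-main}.

If $\Delta=3$, take $C$ and $D$ from Lemma~\ref{lemma-three}(b). Let $X$ consist of $C$, of the free vertices in the partition of $D$,
and of one of the two non-adjacent vertices of each diamond in that partition. What remains of each diamond is a triangle, so $G-X$ is
$3$-tightly partitioned. We have $|X|\le|C|+m(G-C)$ and $r\ge|C|/10$. By Lemma~\ref{lemma-three}(a),
\[
\alpha(G)\ge\frac{|C|+r}{3}+\alpha(G-C)\ge\frac n3+\frac{|C|}{30}+\frac{m(G-C)}{42}\ge\frac n3+\frac{|X|}{42}.
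\]

To see that $c_\Delta$ is optimal, we use the examples collected in~\cite{ek}.
\begin{itemize}
\item For $\Delta=3$, the generalized Petersen graph $P(7,2)$ has $14$ vertices and independence number $5$.
\item For $\Delta=4$ and $\Delta=5$, the graphs $C_{11}^2$ and $C_7\boxtimes K_2$ have $11$ and $14$ vertices, respectively, and
independence number $3$.
\item For $\Delta=6,7,8$, substitute cliques of sizes $(3,2,2,2,2)$, $(3,3,2,3,2)$, and $(3,3,3,3,3)$, respectively, for the vertices of
a $5$-cycle. The resulting graph has $2\Delta-1$ vertices and independence number $2$.
\item For $\Delta\ge 9$, take $K_{\Delta-1}$.
\end{itemize}
Each of these graphs is connected and $K_\Delta$-free, and has maximum degree at most $\Delta$. The only $K_\Delta$-free $\Delta$-tight
graphs are $C_8^2$ and $C_5\boxtimes K_2$, which are $\Delta$-regular and so can occur only as components. Hence, if $G$ is a disjoint
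union of any number of copies of the example, then the only possible choice is $X=V(G)$. Since $n=\rho_\Delta\alpha(G)$, we have
$|X|=c_\Delta\ex(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-kernel}]
Let $\KK$ be an inclusion-maximal family of disjoint cliques of size $\Delta$ in $G$. It can be found greedily in time $O(\Delta^2n)$ by
inspecting the subgraph induced by each closed neighborhood. Two intersecting cliques of size $\Delta$ share at least $\Delta-1$ vertices.
So intersecting is an equivalence relation on these cliques, and $\KK$ has the largest possible size. Let $X$ be the set of vertices not
covered by $\KK$. By Theorem~\ref{thm-main},
\begin{equation}\label{eq-x}
|X|\le c_\Delta\ex(G)\le 2\Delta^2\ex(G).
\end{equation}

Let $M$ be the multigraph with vertex set $\KK$ whose edges are the edges of $G$ between distinct cliques of $\KK$. Every vertex covered by
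$\KK$ has at most one neighbor outside its clique, so these edges form a matching in $G$. Consider a component $T$ of $M$, a spanning tree
of $T$, and a vertex $r$ of a clique of $T$ that is not incident in $G$ with an edge of this tree. Root the tree at the clique containing
$r$. Let $J_r$ consist of $r$ and, for each other clique of $T$, of its vertex incident with the tree edge to its parent. Then $J_r$ is an
independent transversal of the cliques of $T$, and only $r$ can have a neighbor outside these cliques.

If some vertex in a clique of $T$ has degree $\Delta-1$ in $G$, take it as $r$. If $T$ is not a tree, we can instead take an end of an edge
of $T$ outside the spanning tree. In both cases, $J_r$ has no neighbor outside the cliques of $T$. Deleting these cliques then decreases the
independence number by exactly their number, and preserves the excess. Let $G_0$ be obtained from $G$ by doing so for all such components.
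This takes time $O(\Delta n)$, and $\ex(G_0)=\ex(G)$. Let $t$ be the number of cliques of $\KK$ that remain.

A remaining component with $s$ cliques is a tree, and it sends exactly $\Delta s-2(s-1)=(\Delta-2)s+2$ edges to $X$. These edges have at
least two distinct ends in $X$, by $\omega(G)\le\Delta$ if $s=1$, and by $\Delta(G)\le\Delta$ if $s\ge 2$. Form a graph $F$ from $G[X]$ by
making two such ends adjacent for each remaining component. An independent set of $F$ misses one of the two ends, so it can be extended by
$J_r$, where $r$ is a neighbor of that end in the component. Hence $\alpha(G_0)\ge\alpha(F)+t$, and so $\ex(G)\ge\alpha(F)-|X|/\Delta$.

The degrees in $F$ sum to at most $\Delta|X|-(\Delta-2)t$. The Caro--Wei bound and the inequality $1/y\ge 2/\Delta-y/\Delta^2$ for $y>0$ give
\[
\alpha(F)\ge\sum_{x\in X}\frac{1}{\deg_F(x)+1}\ge\frac{|X|}{\Delta}+\frac{(\Delta-2)t-|X|}{\Delta^2}.
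\]
Together with~\eqref{eq-x}, this yields $(\Delta-2)t\le\Delta^2\ex(G)+|X|\le 3\Delta^2\ex(G)$. Since $\Delta\le\frac32(\Delta-2)$, we conclude
that
\[
|V(G_0)|=|X|+\Delta t\le\bigl(2+\tfrac92\bigr)\Delta^2\ex(G)\le 7\Delta^2\ex(G).
\]
Finally, if $|V(G_0)|\ge 7\Delta^2k$, then $\ex(G)\ge k$ and the instance is decided. Otherwise, $(G_0,k)$ is an equivalent instance with
fewer than $7\Delta^2k$ vertices.
\end{proof}

\begin{thebibliography}{99}

\bibitem{abt} M.~O. Albertson, B.~Bollob\'as, and S.~Tucker.
The independence ratio and maximum degree of a graph.
\emph{Congr. Numer.}, 17:43--50, 1976.

\bibitem{bk} O.~V. Borodin and A.~V. Kostochka.
On an upper bound of a graph's chromatic number, depending on the graph's degree and density.
\emph{J. Combin. Theory Ser. B}, 23:247--250, 1977.

\bibitem{brooks} R.~L. Brooks.
On colouring the nodes of a network.
\emph{Proc. Cambridge Philos. Soc.}, 37:194--197, 1941.

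\bibitem{chen} L.~Chen.
The Borodin--Kostochka inequality from degree 750.
arXiv:2611.05423, 2026.

\bibitem{cek} D.~Christofides, K.~Edwards, and A.~D. King.
A note on hitting maximum and maximal cliques with a stable set.
\emph{J. Graph Theory}, 73:354--360, 2013. arXiv:1109.3092.

\bibitem{dl} Z.~Dvo\v{r}\'ak and B.~Lidick\'y.
Independent sets near the lower bound in bounded degree graphs.
arXiv:1609.09134, 2016.

\bibitem{ek} K.~Edwards and A.~D. King.
Bounding the fractional chromatic number of $K_\Delta$-free graphs.
\emph{SIAM J. Discrete Math.}, 27:1184--1208, 2013. arXiv:1206.2384.

\bibitem{fajtlowicz} S.~Fajtlowicz.
On the size of independent sets in graphs.
\emph{Congr. Numer.}, 21:269--274, 1978.

\bibitem{haxell} P.~E. Haxell.
A condition for matchability in hypergraphs.
\emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{hw} X.~Hou and X.~Wang.
Independence number, clique number, and maximum degree.
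arXiv:2611.27126, 2026.

\bibitem{hupeng} X.~Hu and X.~Peng.
The fractional chromatic number of $K_\Delta$-free graphs.
\emph{SIAM J. Discrete Math.}, 37, 2023.

\bibitem{king} A.~D. King.
Hitting all maximum cliques with a stable set using lopsided independent transversals.
\emph{J. Graph Theory}, 67:300--305, 2011.

\bibitem{klp} A.~D. King, L.~Lu, and X.~Peng.
A fractional analogue of Brooks' theorem.
\emph{SIAM J. Discrete Math.}, 26:452--471, 2012. arXiv:1103.3524.

\bibitem{lockelou} S.~C. Locke and F.~Lou.
Finding independent sets in $K_4$-free $4$-regular connected graphs.
\emph{J. Graph Theory}, 26:61--71, 1997.

\bibitem{staton} W.~Staton.
Some Ramsey-type numbers and the independence ratio.
\emph{Trans. Amer. Math. Soc.}, 256:353--370, 1979.

\end{thebibliography}

\end{document}
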